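\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The weak Lefschetz property for Buchsbaum--Rim modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Buchsbaum--Rim module is a graded module of finite length over $k[x_0,\dots,x_n]$ with $t$ minimal generators and the least possible number $t+n$ of relations. The cyclic ones are the artinian complete intersections, which are conjectured to have the weak Lefschetz property in characteristic zero. Failla, Flores and Peterson proved this property for all Buchsbaum--Rim modules in three variables. We settle the question in more variables for every $t\ge 2$: the property can fail as soon as $n\ge 3$.

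For $t\ge 3$ there are counterexamples whose relations have any prescribed degree $d$. In four variables the same is true for $t=2$, except when $d=1$. The examples are built from Toeplitz matrices and the Graeffe transform. The cyclic case remains open, and we show that the linear subspaces used in our construction cannot give a counterexample there.
\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 13E10, 13D02, 13C40, 14J60.}

\maketitle

\section{Introduction}

A graded module of finite length over $R=k[x_0,\dots,x_n]$ has the weak Lefschetz property (WLP) if multiplication by a general linear form has maximal rank in each degree. A long-standing conjecture, going back to Reid, Roberts and Roitman \cite{RRR}, predicts that in characteristic zero every artinian complete intersection $A$ has the WLP. Stanley \cite{St} and Watanabe \cite{W} proved this for monomial complete intersections, and Harima, Migliore, Nagel and Watanabe \cite{HMNW} proved it in three variables. In more variables the results are partial. For instance, if $A$ is defined by forms of degree $d$, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN1,BMMN2} show that a general linear form maps $A_{j-1}$ injectively to $A_j$ for $j\le (3d-1)/2$.

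\vskip 2mm
The proof in three variables rests on the fact that $A$ is the first cohomology module of a rank two bundle on $\PP^2$, and this is not special to cyclic modules. The cokernel of any homogeneous $t\times(t+n)$ matrix, if it has finite length, is resolved by the Buchsbaum--Rim complex, and for $n\ge2$ it is the first cohomology module of a rank $n$ bundle on $\PP^n$. We call such a cokernel a \emph{Buchsbaum--Rim module}. In three variables, Flores \cite{F} proved the WLP for these modules under numerical hypotheses, Failla, Flores and Peterson \cite{FFP} proved it for all of them, and Marangone \cite{Ma} studied their non-Lefschetz loci. The conjecture above and the theorem of \cite{FFP} thus have a common generalization.

\begin{ques}\label{question}
In characteristic zero, does every Buchsbaum--Rim module with $t$ generators over $k[x_0,\dots,x_n]$ have the WLP?
\end{ques}

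The paper \cite{FFP} considers only the case $n=2$. As far as we know, the question had not been decided for any pair $(n,t)$ with $n\ge 3$. We show that the answer is negative for all $n\ge 3$ and $t\ge 2$. The case $t=1$, which is the conjecture itself, is not settled here.

\vskip 2mm
Our smallest example with two generators is the cokernel of
\begin{equation}\label{eq:first}
\begin{pmatrix}
x_0^2 & 2x_0x_2-x_1^2 & x_2^2-2x_1x_3 & -x_3^2 & 0\\
0 & x_0^2 & 2x_0x_2-x_1^2 & x_2^2-2x_1x_3 & -x_3^2
\end{pmatrix}.
\end{equation}
Its Hilbert function is $(2,8,15,20,20,12,3)$, and no linear form gives an isomorphism from degree $3$ to degree $4$. The reason is that every plane in $\PP^3$ contains a line on which the five columns span a vector space of dimension three. This is a variation on an idea of Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO}, who related failure of the WLP, and Laplace equations, to generators that become linearly dependent on a general hyperplane. In our examples the dependence takes place on a smaller linear space, which moves with the hyperplane.

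\vskip 2mm
Section 2 contains the definitions and the facts on Buchsbaum--Rim modules that we need. It ends with the case of linear entries, where the modules attached to Schwarzenberger bundles already fail the WLP (Proposition \ref{prop:linear}). In Section 3 we pull these modules back by the Graeffe transform. We prove that every linear form then has a cokernel in high degree (Proposition \ref{prop:coker}) and a kernel in low degree (Proposition \ref{prop:ker}), and we deduce our main result (Theorem \ref{mainthm}). We close by explaining why the construction stops short of complete intersections (Proposition \ref{prop:cyclic}).

\vskip 2mm\noindent{\bf Notation.}
The field $k$ is algebraically closed of characteristic zero, $n\ge1$, and $\fm=(x_0,\dots,x_n)$. We write $P_i$ for the vector space of polynomials in $k[z]$ of degree at most $i$. We regard $R$ as the coordinate ring of $P_n$, with generic polynomial $x(z)=x_0+x_1z+\cdots+x_nz^n$. In particular, a linear form $L\in R_1$ is a linear functional on $P_n$. Finally, $[d]=1+q+\cdots+q^{d-1}$.

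\section{Definitions and preliminary results}

\noindent{\bf A. The Weak Lefschetz Property.}
For a graded $R$-module $M$ of finite length we put $h_M(j)=\dim_kM_j$ and $H_M(q)=\sum_jh_M(j)q^j$. We also put $\Delta h_M(j)=h_M(j)-h_M(j-1)$.

\begin{defn}
The module $M$ has the \emph{weak Lefschetz property} if for some $L\in R_1$ each of the maps
$$\times L:M_j\longrightarrow M_{j+1}$$
is injective or surjective. It \emph{fails the WLP in degree $j$} if, for every $L\in R_1$, this map is neither injective nor surjective.
\end{defn}

The rank of $\times L$ takes its largest value on a dense open subset of $R_1$. Hence, if the map is not injective for general $L$, it is not injective for any $L$.

\vskip 2mm
\noindent{\bf B. Buchsbaum--Rim modules.}

\begin{defn}
A \emph{Buchsbaum--Rim module with $t\ge1$ generators} is a module of finite length which is the cokernel of a homogeneous map $F\to G$ with entries in $\fm$, where $F$ and $G$ are graded free $R$-modules of ranks $t+n$ and $t$. It has \emph{type $(t,d)$} if $F=R(-d)^{t+n}$ and $G=R^t$.
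\end{defn}

\begin{thm}\label{thm:FFP}
Every Buchsbaum--Rim module over $k[x_0,x_1,x_2]$ has the WLP.
\end{thm}

\begin{proof}
This is \cite[Theorem 3.7]{FFP}; see Section 4 of that paper for this formulation.
\end{proof}

By \cite{BR} (see also \cite[Theorem A2.10]{E}), a module $M$ of type $(t,d)$ has the minimal free resolution
\begin{equation}\label{eq:BR}
0\to F_{n+1}\to\cdots\to F_2\to R(-d)^{t+n}\to R^t\to M\to0,
\end{equation}
where, for $0\le i\le n-1$, the module $F_{i+2}$ is a sum of $\binom{t+n}{t+1+i}\binom{t+i-1}{i}$ copies of $R(-(t+1+i)d)$. The last term shows that the socle of $M$ is concentrated in its top degree
\begin{equation}\label{eq:socle}
e=(t-1)d+(n+1)(d-1),\qquad\text{and}\qquad \dim_kM_e=\binom{t+n-2}{n-1}.
\end{equation}

\begin{lem}\label{lem:propagate}
Let $M$ have type $(t,d)$ and let $L\in R_1$.
\begin{enumerate}
\item Every nonzero graded submodule of $M$ is nonzero in degree $e$.
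\item If $\times L$ is not injective on $M_a$, then it is not injective on $M_j$ for $a\le j\le e$.
\item If $(M/LM)_b\ne0$, then $(M/LM)_j\neq0$ for $0\le j\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero submodule meets the socle, which gives (1). Let $0\neq g\in M_a$ satisfy $Lg=0$. The submodule $Rg$ is killed by $L$, is generated in degree $a$ and is nonzero in degree $e$. So it is nonzero in all intermediate degrees, and (2) follows. Part (3) holds because $M/LM$ is generated in degree $0$.
\end{proof}

\begin{lem}\label{lem:21}
If $n\ge2$, every module of type $(2,1)$ has the WLP.
\end{lem}

\begin{proof}
Here $e=1$, so it suffices to find $L$ which is injective on $M_0=k^2$. Let $C\subset R_1\otimes k^2$ be the span of the $n+2$ relations, and let $0\ne w\in k^2$. The projection $C\to R_1\otimes(k^2/kw)$ is onto, because $M/Rw$ has finite length. Hence its kernel $C\cap(R_1\otimes w)$ has dimension at most one. Thus each point of $\PP(M_0)=\PP^1$ is killed by at most one point of $\PP(R_1)=\PP^n$. Since $n\ge2$, a general $L$ kills none.
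\end{proof}

\noindent{\bf C. Toeplitz matrices.}
Let $p(z)=p_0+\cdots+p_nz^n$ with $p_i\in R_d$. We consider the $t\times(t+n)$ matrix
$$\Phi_t(p)=\begin{pmatrix}
p_0&p_1&\cdots&p_n&&\\
&\ddots&\ddots&&\ddots&\\
&&p_0&p_1&\cdots&p_n
\end{pmatrix}.$$
It is the transpose of multiplication by $p(z)$, seen as a map $R\otimes P_{t-1}\to R\otimes P_{t+n-1}$. Multiplication by a nonzero element of $k[z]$ is injective. Therefore, if the $p_i$ have no common zero in $\PP^n$, then $\Phi_t(p)$ has rank $t$ at every point, and its cokernel is a Buchsbaum--Rim module of type $(t,d)$.

We will also use variables $y_0,\dots,y_{n-1}$, with the convention that $y_i=0$ for all other integers $i$. We write $k[y]=k[y_0,\dots,y_{n-1}]$.

\begin{lem}\label{lem:minors}
The $2\times2$ minors of
$\left(\begin{smallmatrix}y_0&y_1&\cdots&y_{n-1}&0\\0&y_0&\cdots&y_{n-2}&y_{n-1}\end{smallmatrix}\right)$
span $k[y]_2$.
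\end{lem}

\begin{proof}
The minors are $y_iy_j-y_{i-1}y_{j+1}$ for $0\le i\le j\le n-1$. By induction on $i$, their span contains every $y_iy_j$.
\end{proof}

Put $T(n,t)=\coker\Phi_t(x)$. The next lemma is an algebraic form of the classical description of Schwarzenberger bundles as direct images of line bundles on $\PP^1\times\PP^{n-1}$ (see \cite{Sch} for the plane).

\begin{lem}\label{lem:model}
Let $W$ be the space of forms of total degree $t-1$ in the variables $u,v,y_0,\dots,y_{n-1}$, graded by the degree in the $y_i$. Let $x_i$ act on $W$ as the derivation
$$y_i\,\partial_u-y_{i-1}\,\partial_v .$$
Then $W\cong T(n,t)$ as graded $R$-modules.
\end{lem}

\begin{proof}
The derivations commute and raise the degree by one, so $W$ is a graded $R$-module. For $t=1$ both modules are $k$, so let $t\ge2$. Put
$$\epsilon_i=\frac{u^iv^{t-1-i}}{i!\,(t-1-i)!}\quad(0\le i\le t-1),\qquad
\epsilon'_i=\frac{u^iv^{t-2-i}}{i!\,(t-2-i)!}\quad(0\le i\le t-2),$$
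and $\epsilon'_{-1}=\epsilon'_{t-1}=0$. Then $\partial_u\epsilon_i=\epsilon'_{i-1}$ and $\partial_v\epsilon_i=\epsilon'_i$. With $x_j=0$ for $j\notin\{0,\dots,n\}$, we get for every $c$
$$\sum_{i=0}^{t-1}x_{c-i}\cdot\epsilon_i=\sum_{i=0}^{t-2}(y_{c-i-1}-y_{c-i-1})\,\epsilon'_i=0 .$$
These are the relations given by the columns of $\Phi_t(x)$. So the basis $\epsilon_i$ of $W_0$ defines a homomorphism $T(n,t)\to W$.

A homogeneous element of $W$ of positive degree is a sum of elements $y_iQ$. Choose $\tilde Q\in W$ with $\partial_u\tilde Q=Q$. Then $y_iQ=x_i\cdot\tilde Q+y_{i-1}\partial_v\tilde Q$, and induction on $i$ gives $y_iQ\in\fm W$. Hence the homomorphism is onto. By \eqref{eq:socle}, the spaces $T(n,t)_{t-1}$ and $W_{t-1}=k[y]_{t-1}$ have the same dimension. So the kernel vanishes in the top degree, and it is zero by Lemma \ref{lem:propagate}(1).
\end{proof}

From now on we identify $T(n,t)$ with $W$. A linear form $L=\sum l_ix_i$ acts as
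\begin{equation}\label{eq:action}
\alpha_L\,\partial_u-\beta_L\,\partial_v,\qquad\text{where}\qquad \alpha_L=\sum_i l_iy_i,\quad \beta_L=\sum_i l_iy_{i-1}.
\end{equation}
This derivation kills the $y_i$, and it also kills the quadric
$$\theta_L=\beta_Lu+\alpha_Lv .$$
The ranks in \eqref{eq:BR} do not depend on $d$, and the twists are proportional to $d$. So Lemma \ref{lem:model} gives the Hilbert series of any module $M$ of type $(t,d)$:
\begin{equation}\label{eq:hilbert}
H_M(q)=[d]^{n+1}\sum_{j=0}^{t-1}(t-j)\binom{j+n-1}{j}q^{jd}.
\end{equation}

We can now treat the case of linear entries. It shows in the simplest setting the pattern of Section 3: a kernel which starts before the cokernel ends.

\begin{prop}\label{prop:linear}
Let $n\ge3$. The module $T(n,t)$ fails the WLP in degree $j$ if and only if $(t-1)/2\le j\le t-2$.
\end{prop}

\begin{proof}
Let $L$ be general, so that $\alpha=\alpha_L$ and $\beta=\beta_L$ are linearly independent. Write $t-1=2s+\delta$ with $\delta\in\{0,1\}$. The nonzero element $\theta_L^sy_0^\delta$ has degree $\lceil(t-1)/2\rceil$ and is killed by $L$. The image of $\times L$ in $k[y]_{t-1}$ lies in the ideal $(\alpha,\beta)$, so it is a proper subspace because $n\ge3$. By Lemma \ref{lem:propagate}, the WLP fails in the stated range.

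For $j\ge t-1$ the target of $\times L$ is zero. For $j<(t-1)/2$, complete $\alpha,\beta$ to a system of coordinates of $k[y]$. The operators
$$\alpha\partial_u-\beta\partial_v,\qquad \alpha\partial_\alpha+\beta\partial_\beta-u\partial_u-v\partial_v,\qquad u\partial_\alpha-v\partial_\beta$$
form an $\mathfrak{sl}_2$-triple on $W$. The weights on $W_j$ are at most $j-(t-1-j)<0$, so the raising operator $\times L$ is injective on $W_j$.
\end{proof}

\section{The Main Theorem}

Fix $d\ge1$. Let $p(z)$ be a polynomial with coefficients in a $k$-algebra. Its classical \emph{Graeffe transform} $\widehat p$ is defined by
$$\widehat p(z^d)=\prod_{\omega^d=1}p(\omega z).$$
Its degree is at most that of $p$, and its coefficients are forms of degree $d$ in the coefficients of $p$. The transform is multiplicative, and it takes nonzero elements of $k[z]$ to nonzero elements. In particular, the $n+1$ coefficients of $\widehat x$ lie in $R_d$ and have no common zero in $\PP^n$.

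\begin{ex}\label{ex:M}
The module
$$M(n,t,d)=\coker\Phi_t(\widehat x)$$
is a Buchsbaum--Rim module of type $(t,d)$. We have $M(n,t,1)=T(n,t)$, and $M(3,2,2)$ is the cokernel of \eqref{eq:first}.
\end{ex}

For two generators and even $n$ we need a variant with one linear relation.

\begin{ex}\label{ex:N}
Let $n\ge4$ be even, and let $f_0,\dots,f_{n-1}$ be the coefficients of the Graeffe transform of $x_0+\cdots+x_{n-1}z^{n-1}$. Let $N=N(n,d)$ be the cokernel of the map $R(-1)\oplus R(-d)^{n+1}\to R^2$ with matrix
$$\begin{pmatrix}
x_n&f_0&f_1&\cdots&f_{n-1}&0\\
0&x_n^d&f_0&\cdots&f_{n-2}&f_{n-1}
\end{pmatrix}.$$
Then $N/x_nN=M(n-1,2,d)$, and the first two columns are independent wherever $x_n\ne0$. So $N$ is a Buchsbaum--Rim module with two generators.

Let $J=(f_0,\dots,f_{n-1})$. The quotient of $N$ by its first generator is $R/((x_n^d)+J)$. The annihilator of the first generator is obtained by applying the first row to the syzygies of the second row. The nonzero entries of the second row form a regular sequence. Hence this annihilator is generated by $x_n$ and the $2\times2$ minors of the last $n+1$ columns, and it equals $(x_n)+J^2$ by Lemma \ref{lem:minors}. Since $J/J^2$ is free of rank $n$ over $R/J$, we obtain
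\begin{equation}\label{eq:hilbertN}
H_N(q)=[d]^{n+1}+(1+nq^d)[d]^n .
\end{equation}
\end{ex}

For the rest of the paper we put $m=\lfloor (n+1)/2\rfloor$ and
$$a=\left\lceil\frac{(t-1)d+(n+2)(d-1)}{2}\right\rceil,\qquad b=(t-1)d+m(d-1).$$

\begin{thm}\label{mainthm}
Let $n\ge3$.
\begin{enumerate}
\item For all $t\ge3$ and $d\ge1$, the module $M(n,t,d)$ fails the WLP in every degree $j$ with $a\le j<b$. The number of these degrees is $\lceil(t-2)d/2\rceil$ if $n$ is odd and $\lfloor(t-3)d/2\rfloor+1$ if $n$ is even. In particular, it is positive.
\item For all $d\ge2$, the module $M(3,2,d)$ fails the WLP in degree $3d-3$.
\item There is a constant $c=c(n)>0$ such that, for all sufficiently large $d$, the module $M(n,2,d)$ if $n$ is odd, and the module $N(n,d)$ if $n$ is even, fails the WLP in at least $cd$ consecutive degrees.
\end{enumerate}
\end{thm}

Together with Theorem \ref{thm:FFP} and Lemma \ref{lem:21}, this answers Question \ref{question} for all non-cyclic modules.

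\begin{cor}
Let $t\ge2$ and $n\ge2$. All Buchsbaum--Rim modules with $t$ generators over $k[x_0,\dots,x_n]$ have the WLP if and only if $n=2$. For $n=3$, all those of type $(t,d)$ have the WLP if and only if $(t,d)=(2,1)$.
\end{cor}

The proof of Theorem \ref{mainthm} is completed after Lemma \ref{lem:spline}. It has two independent steps. First we find, in every hyperplane, a linear space on which $M(n,t,d)$ restricts to a module of the same kind in fewer variables. This gives a cokernel in degree $b$. Then we map a much larger module with linear relations to $M(n,t,d)$ and show that the kernel found in Proposition \ref{prop:linear} survives. This gives a kernel in degree $a$. For $t=2$ we have $a\ge b$, and the second step is replaced by a dimension count.

\begin{prop}\label{prop:coker}
Let $n\ge3$ and $M=M(n,t,d)$. Then $(M/LM)_b\ne0$ for every $L\in R_1$.
\end{prop}

\begin{proof}
As in Sylvester's theory of binary forms, we look for a polynomial apolar to $L$. Since $\dim P_{n-m+1}=n-m+2>m$, there is a nonzero $D\in P_{n-m+1}$ with
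$$L(Dz^i)=0\qquad\text{for }0\le i\le m-1 .$$
So $L$ vanishes on the $m$-dimensional subspace $D\cdot P_{m-1}\subset P_n$. Let $R'$ be the coordinate ring of $P_{m-1}$, with generic polynomial $x'(z)$. Restriction to this subspace is a surjection $R\to R'$ which kills $L$ and sends $x(z)$ to $D(z)x'(z)$. By multiplicativity, it sends $\widehat x$ to $\widehat D\,\widehat{x'}$. Hence $M\otimes_RR'$ is the cokernel of the transpose of the composition
$$R'\otimes P_{t-1}\xrightarrow{\ \cdot\,\widehat{x'}\ }R'\otimes P_{t+m-2}\xrightarrow{\ \cdot\,\widehat D\ }R'\otimes P_{t+n-1}.$$
The second map is induced by an injective map of $k$-vector spaces, so its transpose is onto. Therefore
$$M\otimes_RR'=\coker\Phi_t(\widehat{x'})=M(m-1,t,d).$$
This is a quotient of $M/LM$. Since $m-1\ge1$, formula \eqref{eq:socle} applies to it and shows that it is nonzero in degree $(t-1)d+m(d-1)=b$.
\end{proof}

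For the second step, put $r=(t-1)d+n(d-1)$. Then $a=d-1+\lceil r/2\rceil$, and the top degree of $M(n,t,d)$ is $e=d-1+r$.

\begin{lem}\label{lem:psi}
There is a homomorphism of $R$-modules
$$\psi:T(n,r+1)\longrightarrow M(n,t,d)$$
which raises degrees by $d-1$ and is nonzero on $T(n,r+1)_r=k[y]_r$.
\end{lem}

\begin{proof}
Let $\bar x(z)$ be the product of the polynomials $x(\omega z)$ with $\omega^d=1$ and $\omega\ne1$. It has degree $n(d-1)$ in $z$, its coefficients lie in $R_{d-1}$, and $x(z)\bar x(z)=\widehat x(z^d)$. Since $r+n=(t+n-1)d$, we have a commutative diagram
$$\begin{CD}
R\otimes P_{t-1} @>{\cdot\,\widehat x}>> R\otimes P_{t+n-1}\\
@V{\mu}VV @VV{\nu}V\\
R\otimes P_r @>{\cdot\,x}>> R\otimes P_{r+n}
\end{CD}$$
with $\mu(p)=p(z^d)\bar x(z)$ and $\nu(p)=p(z^d)$. Transposing it, we see that the transpose of $\mu$ induces a homomorphism $\psi$ from $\coker\Phi_{r+1}(x)$ to $\coker\Phi_t(\widehat x)$, which raises degrees by $d-1$.

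In both modules the first generator is the functional ``constant term''. So $\psi$ sends the first generator to $x_0^{d-1}$ times the first generator. This element is nonzero, because the relations of $M(n,t,d)$ have degree $d$. By Lemma \ref{lem:propagate}(1), the image of $\psi$ is nonzero in degree $e=d-1+r$.
\end{proof}

With the notation of \eqref{eq:action}, we define for $L,L'\in R_1$ the quadric
$$\{L',L\}=\alpha_{L'}\beta_L-\beta_{L'}\alpha_L\in k[y]_2 .$$
It is the image of $\theta_L$ under the derivation attached to $L'$.

\begin{lem}\label{lem:span}
For every $s\ge0$, the powers $\{L',L\}^s$ with $L,L'\in R_1$ span $k[y]_{2s}$.
\end{lem}

\begin{proof}
The bracket is bilinear and alternating, so it defines a homomorphism of algebras $\Sym(\bigwedge^2R_1)\to k[y]$. The brackets $\{x_i,x_j\}=y_iy_{j-1}-y_{i-1}y_j$ are the minors of Lemma \ref{lem:minors}. They span $k[y]_2$ and, being minors of a matrix with two rows, they satisfy the Pl\"ucker relations. Hence the degree $s$ part $G_s$ of the homogeneous coordinate ring of the Grassmannian $\mathrm{Gr}(2,n+1)$ maps onto $k[y]_{2s}$.

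Now $G_s$ is an irreducible representation of $GL(R_1)$ \cite[\S15.4]{FH}. The classes of the powers $(L'\wedge L)^s$ span a nonzero subrepresentation, so they span $G_s$.
\end{proof}

\begin{prop}\label{prop:ker}
For every $L\in R_1$, multiplication by $L$ is not injective on $M(n,t,d)_a$.
\end{prop}

\begin{proof}
Write $r=2s+\delta$ with $\delta\in\{0,1\}$. For $\gamma\in k[y]_\delta$, the form $\theta_L^s\gamma$ has total degree $r$ and degree $s+\delta=\lceil r/2\rceil$ in the $y_i$. So it is an element of $T(n,r+1)_{\lceil r/2\rceil}$, and $\psi(\theta_L^s\gamma)$ has degree $a$. Linear forms act as derivations which kill the $y_i$. Therefore
$$L\cdot(\theta_L^s\gamma)=0\qquad\text{and}\qquad (L')^s\cdot(\theta_L^s\gamma)=s!\,\{L',L\}^s\gamma .$$
By Lemma \ref{lem:span}, the elements $\{L',L\}^s\gamma$ span $k[y]_r$. By Lemma \ref{lem:psi}, one of them is not killed by $\psi$. For the corresponding $L$ and $\gamma$ we have $\psi(\theta_L^s\gamma)\neq0$.

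Keep $\gamma$ fixed. The element $\psi(\theta_L^s\gamma)$ depends polynomially on $L$, so it is nonzero for general $L$, and it is killed by $L$. Thus $\times L$ is not injective in degree $a$ for general $L$, and hence for every $L$.
\end{proof}

The case of two generators needs a standard estimate. For $\ell\ge2$ let
$$B_\ell(\xi)=\frac1{(\ell-1)!}\sum_{0\le i\le \xi}(-1)^i\binom{\ell}{i}(\xi-i)^{\ell-1}$$
be the density of a sum of $\ell$ independent uniform random variables on $[0,1]$. It is supported on $[0,\ell]$, symmetric about $\ell/2$, and continuously differentiable for $\ell\ge3$.

\begin{lem}\label{lem:spline}
Fix $\ell\ge3$.
\begin{enumerate}
\item $B_\ell'(\ell/2)=0$, and $B_\ell'(\xi)<0$ for $\ell/2<\xi<\ell$.
\item The coefficient of $q^j$ in $(1-q)[d]^\ell$ is $d^{\ell-2}B'_\ell(j/d)+O(d^{\ell-3})$, uniformly in $j\in\mathbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
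(1) The first assertion follows from symmetry. On its support, $B_{\ell-1}$ is a strictly decreasing function of the distance to $(\ell-1)/2$. This is clear for the tent function $B_2$, and holds by induction for $\ell>3$. If $\ell/2<\xi<\ell$, then $\xi-1$ is interior to this support and is closer to $(\ell-1)/2$ than $\xi$ is. Hence $B_\ell'(\xi)=B_{\ell-1}(\xi)-B_{\ell-1}(\xi-1)<0$.

(2) Both the coefficient and $B'_\ell(j/d)$ vanish unless $0\le j\le\ell d$. As $(1-q)[d]^\ell=(1-q^d)^\ell/(1-q)^{\ell-1}$, the coefficient equals
$$\sum_{0\le i\le j/d}(-1)^i\binom{\ell}{i}\binom{j-id+\ell-2}{\ell-2}.$$
In this range of $j$, the last binomial coefficient is $(j-id)^{\ell-2}/(\ell-2)!+O(d^{\ell-3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) Let $a\le j<b$. By Propositions \ref{prop:coker} and \ref{prop:ker} and Lemma \ref{lem:propagate}, multiplication by any $L$ from degree $j$ to degree $j+1$ is neither surjective nor injective. It remains to count these degrees. If $n=2m-1$, then $a=m(d-1)+\lfloor td/2\rfloor$, so $b-a=\lceil(t-2)d/2\rceil$. If $n=2m$, then $a=m(d-1)+\lceil(t+1)d/2\rceil-1$, so $b-a=\lfloor(t-3)d/2\rfloor+1$.

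\vskip 2mm
Now let $t=2$, so that $b=(m+1)d-m$. Let $M$ denote $M(n,2,d)$ if $n$ is odd and $N(n,d)$ if $n$ is even.

\vskip 2mm
\noindent{\bf Claim:} If $1\le j\le b$ and $\Delta h_M(j)\le0$, then $M$ fails the WLP in degree $j-1$.

\vskip 2mm
For every $L$ we have $(M/LM)_b\neq0$. For odd $n$ this is Proposition \ref{prop:coker}. For even $n$ it follows from the same proposition applied to $M/x_nM=M(n-1,2,d)$, which has the same values of $m$ and $b$. As $M$ is generated in degree $0$, the map $\times L:M_{j-1}\to M_j$ is not surjective. Since $h_M(j-1)\ge h_M(j)$, it is not injective either. This proves the Claim.

\vskip 2mm
(2) Here $b=3d-2$, and the modules $F_i$ in \eqref{eq:BR} are generated in degrees at least $3d$. Hence
$$\Delta h_M(3d-2)=2\binom{3d}{2}-5\binom{2d}{2}=d(2-d)\le0,$$
and the Claim applies.

\vskip 2mm
(3) We show that $\Delta h_M(j)=d^{n-1}\phi(j/d)+O(d^{n-2})$ uniformly in $j$, where $\phi$ is a continuous function depending only on $n$ and $\phi(m+1)<0$.

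\vskip 2mm
\noindent\underline{Case 1:} $n=2m-1$. By \eqref{eq:hilbert} we have $H_M(q)=(2+nq^d)[d]^{2m}$. By Lemma \ref{lem:spline}(2) we may take $\phi(\xi)=2B'_{2m}(\xi)+nB'_{2m}(\xi-1)$. Since $m\ge2$, we have $m<m+1<2m$, and Lemma \ref{lem:spline}(1) gives $\phi(m+1)=2B'_{2m}(m+1)<0$.

\vskip 2mm
\noindent\underline{Case 2:} $n=2m$. The second summand in \eqref{eq:hilbertN} contributes $O(d^{n-2})$ to $\Delta h_M(j)$. So we may take $\phi=B'_{2m+1}$, and $\phi(m+1)<0$ by Lemma \ref{lem:spline}(1).

\vskip 2mm
In both cases, choose $0<c<1$ such that $\phi$ is negative on $[m+1-2c,m+1]$. For large $d$ we get $\Delta h_M(j)<0$ for all integers $j$ with $(m+1-2c)d\le j\le b$. There are at least $2cd-m\ge cd$ such integers, and the Claim completes the proof.
\end{proof}

\begin{rem}
Let $\cE$ be the kernel of the sheafification of $\Phi_t(\widehat x)$. It is a rank $n$ bundle on $\PP^n$ with $H^1_*(\cE)=M(n,t,d)$ and no other intermediate cohomology. It is stable by the criterion of Bohnhorst and Spindler \cite{BS}, as is the syzygy bundle of a complete intersection of forms of one degree (compare \cite{BeMR}). So these properties of the syzygy bundle, which suffice for the WLP on $\PP^2$, do not suffice on $\PP^n$ for any $n\ge3$.
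\end{rem}

For $t=1$ and odd $n$, Proposition \ref{prop:coker} gives a cokernel in degree $(n+1)(d-1)/2$. This is exactly half of the socle degree, and a cokernel in the next degree would contradict the conjecture of \cite{RRR}. One may therefore ask whether other forms admit larger subspaces than the spaces $D\cdot P_{m-1}$.

Let $f_0,\dots,f_n\in R_d$ be a regular sequence. We call a nonzero subspace $\Lambda\subset V=k^{n+1}$ \emph{special} if the restrictions of the $f_i$ to $\Lambda$ span a vector space of dimension $\dim\Lambda$, which is the least possible value. If $L$ vanishes on a special subspace of dimension $\ell$, then $R/(f_0,\dots,f_n,L)$ is nonzero in degree $\ell(d-1)$. The next result shows that, for general $L$, this degree never exceeds half of the socle degree.

\begin{prop}\label{prop:cyclic}
Let $d\ge2$. The special subspaces of dimension $\ell$ form a closed subset of dimension at most $n+1-\ell$ of the Grassmannian. If a general hyperplane contains one of them, then $2\ell\le n+1$.
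\end{prop}

\begin{proof}
Being special is a rank condition, so it is closed. Let $S$ be an irreducible component of this locus, with its reduced structure. The map $f=(f_0,\dots,f_n):V\to V'=k^{n+1}$ is finite. It takes each $\Lambda\in S$ onto an $\ell$-dimensional subspace $\Lambda'$, and $\Lambda\mapsto\Lambda'$ is a morphism on $S$.

Let $Z\subset V$ be the union of the members of $S$. By generic smoothness, there is a dense smooth open subset $Z_0\subset Z$ on which the differential of $f|_Z$ is injective. Fix a smooth point $\Lambda$ of $S$ which meets $Z_0$. A tangent vector $\tau\in T_\Lambda S\subset\Hom(\Lambda,V/\Lambda)$ has an image $\tau'\in\Hom(\Lambda',V'/\Lambda')$. For $w\in\Lambda\cap Z_0$ we have $\tau(w)\in T_wZ/\Lambda$ and $df_w(\Lambda)=\Lambda'$. So $df_w$ induces an injection $T_wZ/\Lambda\to V'/\Lambda'$, which sends $\tau(w)$ to $\tau'(f(w))$. Thus
\begin{equation}\label{eq:fibre}
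\tau(w)=0\iff\tau'(f(w))=0 .
\end{equation}

A general fibre $\Gamma$ of $f:\Lambda\to\Lambda'$ is reduced and contained in $Z_0$. It spans $\Lambda$. Indeed, since $d\ge2$, the coordinates on $\Lambda$ are part of a basis of $k[\Lambda]$ as a free $k[\Lambda']$-module, so they remain linearly independent on $\Gamma$. Fix $w\in\Gamma$. If $\tau(w)=0$, then $\tau$ vanishes on $\Gamma$ by \eqref{eq:fibre}, so $\tau=0$. Hence $T_\Lambda S$ embeds in $V/\Lambda$, and $\dim S\le n+1-\ell$.

The hyperplanes containing a given $\Lambda$ form a $\PP^{n-\ell}$. If a general hyperplane contains a special subspace, then some component satisfies $\dim S+n-\ell\ge n$. This gives $\ell\le n+1-\ell$.
\end{proof}

Besides the cyclic case, one refinement remains open: for $n\ge4$, to determine exactly the degrees $d\ge2$ for which some module of type $(2,d)$ fails the WLP.

\begin{thebibliography}{99}

\bibitem{BeMR} V. Beorchia and R. M. Mir\'o-Roig, \emph{Weak Lefschetz property of equigenerated complete intersections. Applications}, arXiv:2503.17991.

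\bibitem{BS} G. Bohnhorst and H. Spindler, \emph{The stability of certain vector bundles on $\PP^n$}, in: Complex Algebraic Varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 39--50.

\bibitem{BMMN1} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{On the weak Lefschetz property for height four equigenerated complete intersections}, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023), 1254--1286.

\bibitem{BMMN2} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem{BR} D. A. Buchsbaum and D. S. Rim, \emph{A generalized Koszul complex II. Depth and multiplicity}, Trans. Amer. Math. Soc. {\bf 111} (1964), 197--224.

\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

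\bibitem{FFP} G. Failla, Z. Flores and C. Peterson, \emph{On the weak Lefschetz property for vector bundles on $\PP^2$}, J. Algebra {\bf 568} (2021), 22--34; arXiv:1803.10337.

\bibitem{F} Z. Flores, \emph{Symmetry, unimodality, and Lefschetz properties for graded modules}, arXiv:1908.03648.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory. A First Course}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem{HMNW} T. Harima, J. Migliore, U. Nagel and J. Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra {\bf 262} (2003), 99--126.

\bibitem{Ma} E. Marangone, \emph{The non-Lefschetz locus of vector bundles of rank 2 over $\PP^2$}, arXiv:2110.02377.

\bibitem{MMO} E. Mezzetti, R. M. Mir\'o-Roig and G. Ottaviani, \emph{Laplace equations and the weak Lefschetz property}, Canad. J. Math. {\bf 65} (2013), 634--654.

\bibitem{RRR} L. Reid, L. G. Roberts and M. Roitman, \emph{On complete intersections and their Hilbert functions}, Canad. Math. Bull. {\bf 34} (1991), 525--535.

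\bibitem{Sch} R. L. E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. (3) {\bf 11} (1961), 623--640.

\bibitem{St} R. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods {\bf 1} (1980), 168--184.

\bibitem{W} J. Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 11, North-Holland, 1987, 303--312.

\end{thebibliography}

\end{document}
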